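\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\cL{{\mathcal L}}
\newcommand\Q{{\mathcal Q}}
\newcommand\Y{{\mathcal Y}}
\newcommand\Z{{\mathcal Z}}
\newcommand\rank{\operatorname{rank}}
\newcommand\irr{\operatorname{irr}}
\newcommand\Res{\operatorname{Res}}

\title{The classification of hypergeometric orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all sequences of orthogonal polynomials that satisfy generalized hypergeometric differential equations of bounded order. These include every sequence of series ${}_rF_s$ with $r,s$ bounded and argument proportional to $x$. Nothing is assumed about the way the parameters depend on the degree. The polynomials turn out to be combinations of a fixed number of consecutive Laguerre, Jacobi, Bessel or Lommel type polynomials, and we describe their moment functionals explicitly. Using Casorati determinants, we then classify the families, introduced by Bernstein, Gourevitch and Sahi, in which the ratio of consecutive coefficients is rational in both indices.
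\end{abstract}

\maketitle

\section{Introduction and main results}

The polynomials of Laguerre, Jacobi and Bessel are orthogonal, and they are also terminating hypergeometric series. It is an old question which other polynomials have both properties. N. Abdul-Halim and W.A. Al-Salam answered it in 1964 for the series ${}_{r+1}F_s(-n,a_1,\ldots,a_r;b_1,\ldots,b_s;x)$ with $a_i,b_j$ independent of $n$: only the Laguerre polynomials occur (see \cite{AA}, and \cite{Al} for related characterizations).

There are more examples when the parameters move with $n$. T.H. Koornwinder showed in 1984 that a Jacobi weight with masses at its endpoints has orthogonal polynomials of type ${}_4F_3$ (see \cite{Ko}). Their parameters are in general not even algebraic functions of $n$.

In 2024, J. Bernstein, D. Gourevitch and S. Sahi studied the orthogonal polynomials $\sum_kc_{n,k}x^k$ for which $c_{n,k+1}/c_{n,k}$ is a rational function of $n$ and $k$ (see \cite{BGS}). If this function is a polynomial in $n$, they found exactly five families: the three classical ones and two families of type ${}_4F_1$ related to Lommel polynomials. For a general rational function they obtained a structure theorem, which restricts $c_{n,k}$ up to an unknown rational factor. As far as we know, this is the strongest result available. It leaves open which rational families exist, and it does not apply to other dependence on $n$.

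We solve both problems here. Our starting point is the construction by A.J. Dur\'an and M.D. de la Iglesia \cite{DI} of the orthogonal polynomials for a discrete perturbation of the Jacobi weight. They write them as Casorati determinants whose first row consists of consecutive Jacobi polynomials, and they show that for integer parameters the other rows are essentially polynomials in $n$. Their goal is to obtain differential operators having these polynomials as eigenfunctions (see also \cite{GHH,GY}, and \cite{CS} for the corresponding classification problem). We use the same two facts for a different purpose. The shape of the first row makes such a determinant hypergeometric, and the remaining rows decide whether it is rational in $n$. Most of the work goes into the converse.

\medskip

Write $\theta=x\,d/dx$. A \emph{hypergeometric operator} is an operator
\begin{equation}\label{hop}
L=A(\theta)-xB(\theta),
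\end{equation}
where $A$ and $B$ are nonzero polynomials. It annihilates $\sum c_kx^k$ if and only if $A(k)c_k=B(k-1)c_{k-1}$ for all $k$. A series ${}_rF_s$ with argument $\xi x$ is annihilated by such an operator of order $\max(r,s+1)$.

Throughout the paper, $u$ is a quasi-definite linear functional on $\CC[x]$, $(P_n)_n$ are its orthogonal polynomials, and $S=\sum_{k\ge0}u(x^k)x^{-k-1}$ is its formal Stieltjes series. For a polynomial $q$ we put $(qu)(p)=u(qp)$.

\begin{definition}
The sequence $(P_n)_n$ is \emph{hypergeometric} if there is $N$ such that each $P_n$ is annihilated by a hypergeometric operator $L_n$ of order at most $N$. It is \emph{rational} if $A(n,\theta)P_n=xB(n,\theta)P_n$ for all $n$, where $A$ and $B$ are nonzero polynomials in two variables.
\end{definition}

Every polynomial is annihilated by some operator \eqref{hop}. Hence both conditions only concern large $n$, and rational sequences are hypergeometric.

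We need some notation. The \emph{classical functionals} $u_\alpha$ are given by the following table.
$$
\begin{array}{llll}
& u_\alpha(x^k) & H_n(x) & w(x)\\[3pt]
\text{Laguerre} & \Gamma(k+\alpha+1) & {}_1F_1(-n;\alpha+1;x) & x^\alpha e^{-x}\\[3pt]
\text{Jacobi} & \frac{\Gamma(k+\alpha+1)\Gamma(\beta+1)}{\Gamma(k+\alpha+\beta+2)} & {}_2F_1(-n,n+\alpha+\beta+1;\alpha+1;x) & x^\alpha(1-x)^\beta\\[3pt]
\text{Bessel} & 1/\Gamma(k+\alpha+2) & {}_2F_0(-n,n+\alpha+1;-;x) & x^\alpha e^{1/x}
\end{array}
$$
In the first two rows $\alpha$ and $\beta$ are not negative integers. In all cases $xu_\alpha=u_{\alpha+1}$. If the parameters have positive real part, then $u_\alpha$ is quasi-definite and $(H_n)_n$ are its orthogonal polynomials.

The fourth basic family comes from the Bessel functions $J_\nu$. We put
$$
F_\nu(x)=x^{\nu/2}J_\nu(2/\sqrt x)=\sum_{k\ge0}\frac{(-x)^{-k}}{k!\,\Gamma(\nu+k+1)},\qquad
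\B_\nu=\CC[x^{\pm1}]F_\nu+\CC[x^{\pm1}]F_{\nu+1}.
$$
The function $\theta F_\nu/F_\nu=F_{\nu+1}/(xF_\nu)$ has infinitely many poles, so $\B_\nu$ is a free $\CC[x^{\pm1}]$-module of rank two. It depends only on $\nu$ modulo $\ZZ$, because
\begin{equation}\label{bes}
F_{\nu-1}+x^{-1}F_{\nu+1}=\nu F_\nu .
\end{equation}
We write the Lommel polynomials of even index as
\begin{align}\label{lom}
E_n^\nu(x)&=\sum_{k=0}^n\binom{n+k}{2k}(\nu+1+n-k)_{2k}(-x)^k\\
\nonumber &={}_4F_1(-n,n+1,-n-\nu,n+\nu+1;1/2;-x/4).
\end{align}

\begin{theorem}\label{th1}
The following conditions are equivalent.
\begin{enumerate}
\item The sequence $(P_n)_n$ is hypergeometric.
\item After a dilation of $x$, there is a nonzero polynomial $q$ such that either
\begin{itemize}
\item[(I)] $qu$ is a classical functional, or
\item[(II)] $qS=g/e$ for some $\nu\in\CC$ and some basis $g,e$ of $\B_\nu$.
\end{itemize}
\item After a dilation of $x$, there are $m\ge0$ and numbers $\gamma_{n,j}$ such that
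\begin{equation}\label{comb}
P_n=\sum_{j=-m}^m\gamma_{n,j}H_{n+j}\quad\text{for all large $n$.}
\end{equation}
Here either $(H_n)_n$ is a Laguerre, Jacobi or Bessel sequence, or $H_n=aE_n^\nu+bE_{n-1}^{\nu+2}$ with $a,b\in\CC[x^{\pm1}]$ independent of $n$. The parameters $\alpha,\beta,\nu$ have positive real part.
\end{enumerate}
\end{theorem}

In the language of \cite{Zh}, the functionals in (I) are the iterated Geronimus transforms of the classical ones. Our second result selects the rational sequences.

\begin{theorem}\label{th2}
The sequence $(P_n)_n$ is rational if and only if, up to a dilation of $x$ and a constant factor in $u$, one of the following holds.
\begin{itemize}
\item[(a)] We have $u=u_\alpha+\sum_iM_i\delta_0^{(i)}+\sum_iN_i\delta_1^{(i)}$, where $u_\alpha$ is classical and the sums are finite. The first sum is allowed only in the Laguerre and Jacobi cases with $\alpha\in\ZZ_{\ge0}$, and the second only in the Jacobi case with $\beta\in\ZZ_{\ge0}$.
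\item[(b)] We have $S=(p+x^\alpha(x-1)^\beta)/q$, where $\alpha,\beta\in\frac12+\ZZ_{\ge0}$ and $p,q$ are polynomials such that $(p^2-x^{2\alpha}(x-1)^{2\beta})/q$ has no poles in $\CC\setminus\{0,1\}$.
\item[(c)] We have $S=g/e$ for some $\nu\in\CC$ and some basis $g,e$ of $\B_\nu$.
\end{itemize}
\end{theorem}

Class (a) consists of the classical polynomials and the Krall polynomials of \cite{GHH,GY}. In both theorems $x$ is the argument of the series. We do not consider families such as the Wilson polynomials, where $x$ enters the parameters.

Section \ref{s2} proves that (2) implies (3) and that (3) implies (1). In Section \ref{s3} we show that two consecutive polynomials of a hypergeometric sequence satisfy a matrix differential equation of order one or two. This is in the spirit of W. Hahn's work on the minimal order of differential equations for orthogonal polynomials \cite{Ha} and of Laguerre--Hahn theory \cite{Ma}, but we use no result from there. Theorem \ref{th1} is completed in Section \ref{s4}, and Theorem \ref{th2} is proved in Section \ref{s5}. Two technical lemmas are left to the Appendix.

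\section{Preliminaries and Casorati determinants}\label{s2}

We recall some standard facts (see \cite{Is}). Let $Q_n$ be the polynomial part of $P_nS$. The series $R_n=P_nS-Q_n$ has degree exactly $-n-1$. Conversely, if $P,Q$ are polynomials with $\deg P\le n$ and $PS-Q=O(x^{-n-1})$, then $(P,Q)$ is a multiple of $(P_n,Q_n)$. In the monic normalization, $P_n$, $Q_n$ and $R_n$ satisfy
\begin{equation}\label{rec}
xy_n=y_{n+1}+b_ny_n+a_ny_{n-1},\qquad a_n\ne0,\quad n\ge1.
\end{equation}
Moreover, $P_nQ_{n+1}-P_{n+1}Q_n$ is a nonzero constant, and $S\notin\CC(x)$.

In case (I) we can multiply $q$ by powers of $x$ and, for Jacobi, of $1-x$. In case (II) we can shift $\nu$ by an integer. We may therefore assume that the parameters have positive real part. The first lemma is the construction of \cite[Lemma 2.1]{DI}, for a moment functional and an arbitrary $q$.

\begin{lemma}\label{cas}
Assume (I). Let $m=\deg q$ and let $g_1,\ldots,g_m$ be a basis of the polynomials of degree less than $m$. Write $\psi_g(n)=u(gH_n)$. For $n\ge m$, $P_n$ is a nonzero multiple of
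\begin{equation}\label{det}
\begin{vmatrix}
H_n(x)&H_{n-1}(x)&\cdots&H_{n-m}(x)\\
\psi_{g_1}(n)&\psi_{g_1}(n-1)&\cdots&\psi_{g_1}(n-m)\\
\vdots&\vdots&&\vdots\\
\psi_{g_m}(n)&\psi_{g_m}(n-1)&\cdots&\psi_{g_m}(n-m)
\end{vmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
A polynomial $P$ of degree at most $n$ is a combination of $H_n,\ldots,H_{n-m}$ if and only if $u(qx^kP)=0$ for $0\le k<n-m$. Such a combination is a multiple of $P_n$ if and only if, in addition, $u(g_iP)=0$ for all $i$. So the last $m$ rows of \eqref{det} have a one-dimensional kernel, which is spanned by their signed maximal minors.
\end{proof}

Assume now (II). Let $\langle\cdot,\cdot\rangle$ be the alternating $\CC[x^{\pm1}]$-bilinear form on $\B_\nu$ with $\langle g,e\rangle=1$. Then $\varepsilon=\langle F_\nu,F_{\nu+1}\rangle$ is a monomial, and any three elements satisfy
\begin{equation}\label{plu}
\langle z,z'\rangle z''+\langle z',z''\rangle z+\langle z'',z\rangle z'=0.
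\end{equation}
Put $\phi_n=(-x)^{-n}F_{\nu+2n+1}$, a series of degree $-n$. From \eqref{bes} we get
\begin{equation}\label{lrec}
(\nu+2n+1)x\phi_n=\frac{\phi_n-\phi_{n-1}}{\nu+2n}+\frac{\phi_n-\phi_{n+1}}{\nu+2n+2}.
\end{equation}
Lommel's formula for the iterates of \eqref{bes} (see \cite[\S\S9.6--9.61]{Wa}) gives
$$
\langle F_\nu,\phi_n\rangle=\varepsilon E_n^\nu,\qquad
\langle F_{\nu+2},\phi_n\rangle=-\varepsilon xE_{n-1}^{\nu+2},\qquad
\langle\phi_{n-1},\phi_n\rangle=-(\nu+2n)\varepsilon x.
$$
Both $F_\nu,F_{\nu+2}$ and $\phi_{n-1},\phi_n$ are bases of $\B_\nu$. Hence, for fixed $z\ne0$, the sequence $\langle\phi_n,z\rangle$ has the form $aE_n^\nu+bE_{n-1}^{\nu+2}$. In particular its pole at $0$ has bounded order. Applying \eqref{plu} to $\phi_n,z,F_\nu$ shows that $\deg\langle\phi_n,z\rangle-n$ is constant for large $n$.

\begin{lemma}\label{lcas}
Assume (II). There are $s,m\ge0$ and numbers $\gamma_{n,j}$ such that, for large $n$,
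\begin{equation}\label{lcomb}
P_ng-qQ_ne=x^{-s}\sum_{j=-m}^m\gamma_{n,j}\phi_{n+j}.
\end{equation}
In particular, \eqref{comb} holds with $H_n=x^{-s}\langle\phi_n,e\rangle$.
\end{lemma}

\begin{proof}
The left-hand side is $z_n=qeR_n$, and $\langle z_n,e\rangle=P_n$. For $j=n-1,n$ we have
$$
\langle\phi_j,z_n\rangle=P_n\langle\phi_j,g\rangle-qQ_n\langle\phi_j,e\rangle
=\frac{\langle\phi_j,e\rangle z_n-P_n\phi_j}{e}.
$$
The first expression bounds the order of the pole at $0$, and the second bounds the degree at $\infty$, both independently of $n$. So for a fixed $s$, the coordinates of $x^sz_n$ in the basis $\phi_{n-1},\phi_n$ are polynomials of bounded degree. Now \eqref{lrec} gives \eqref{lcomb}, and pairing with $e$ gives \eqref{comb}.
\end{proof}

This proves that (2) implies (3). The next lemma shows that (3) implies (1).

\begin{lemma}\label{term}
Assume (3). Then $(P_n)_n$ is hypergeometric. It is rational if and only if, for large $n$, the vector $(\gamma_{n,j})_j$ is proportional to a vector of rational functions of $n$.
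\end{lemma}

\begin{proof}
Fix a large integer $C$. Let $t_n(k)$ be the coefficient of $x^k$ in $H_{n+C}$ in the classical cases, and in $E^\nu_{n+C}$ in the Lommel case. It is nonzero for $0\le k\le n+C$, and $f(n,k)=t_n(k)/t_n(k-1)$ is a rational function. All the coefficients involved are signed quotients of Gamma functions. For example, that of $x^k$ in $E_n^\nu$ is
$$
\frac{(-1)^k\,\Gamma(n+k+1)\Gamma(n+k+\nu+1)}{\Gamma(n-k+1)\Gamma(n-k+\nu+1)\Gamma(2k+1)}.
$$
It follows that for large $n$, $|j|\le m$ and $0\le k\le n+C$, the coefficient of $x^k$ in $H_{n+j}$ is $t_n(k)\rho_j(n,k)$ with $\rho_j$ rational. The coefficients of $P_n$ in this range are thus $c_k=t_n(k)\pi_n(k)$, where $\pi_n=\sum_j\gamma_{n,j}\rho_j(n,\cdot)$ is a nonzero rational function of bounded degree. Hence
$$
\pi_n(k-1)c_k=f(n,k)\pi_n(k)c_{k-1},\qquad 1\le k\le n+C.
$$
After clearing denominators and multiplying by $k$, this holds for all $k\in\ZZ$. So $(P_n)_n$ is hypergeometric, and it is rational if the $\gamma_{n,j}$ are rational up to a common factor.

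Conversely, let $(P_n)_n$ be rational. For large $n$, the identity
$$
A(n,k)f(n,k)\pi_n(k)=B(n,k-1)\pi_n(k-1)
$$
holds at $n+C$ integers $k$, and therefore in $\CC(k)$. It determines the rational function $\pi_n$ up to a constant. The functions $\rho_j(n,\cdot)$ are linearly independent, because the $H_{n+j}$ have distinct degrees. So for each large $n$, the vector $(\gamma_{n,j})_j$ spans the kernel of a fixed linear system with coefficients in $\CC(n)$. Cramer's rule finishes the proof.
\end{proof}

\section{Matrix differential equations}\label{s3}

We use the formal theory of linear differential equations with rational coefficients (see \cite[Chapter 3]{PS}). At a point with local parameter $t$, an equation with $r$ independent solutions has $r$ \emph{exponential parts}. They are polynomials without constant term in a root of $1/t$. The \emph{irregularity} $\irr$ is the sum of the degrees in $1/t$ of the nonzero ones, and it vanishes exactly when the point is at worst a regular singularity.

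If all the singularities in $\CC^*$ are regular, with local monodromies $M_\xi$, we put
$$
\chi=\irr_0+\irr_\infty+\sum_{\xi\in\CC^*}\rank(M_\xi-I).
$$
Every hypergeometric operator \eqref{hop} has $\chi\le1$. Indeed, if $\deg A=\deg B$, it is Fuchsian and has one singular point in $\CC^*$, where the holomorphic solutions have codimension at most one. If $\deg A\ne\deg B$, it has no singular point in $\CC^*$, and $\irr_0+\irr_\infty=1$. See \cite{BH} and \cite[Chapter 3]{Ka}, where these facts are also used to restrict tensor decompositions, as we do below.

Let $\nabla=\theta-\A$, where $\A$ is a $2\times2$ rational matrix. A nonzero vector $\bm y$ of formal Laurent series is \emph{invariant} if $\det(\bm y,\nabla\bm y)=0$. If there is an invariant vector at a point, then the system is formally triangular there, and its exponential parts contain no fractional powers. We say that $\nabla$ is \emph{of Lommel type} if it has a fundamental matrix
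\begin{equation}\label{fund}
\Phi=\eta\,G\,\Y,\qquad \eta'/\eta\in\CC(x),\quad G\in GL_2(\CC(x)),
\end{equation}
where the columns of $\Y$ are $(y,\theta y)^T$ for two independent solutions of
\begin{equation}\label{beq}
x\theta(\theta-\nu)y+cy=0,\qquad c\ne0.
\end{equation}
This amounts to an identity between rational matrices.

\begin{lemma}\label{two}
Assume that the two exponential parts of $\nabla$ coincide at $\infty$ and at every $\xi\in\CC^*$, and that every $M_\xi$, $\xi\in\CC^*$, is scalar.
\begin{enumerate}
\item If they also coincide at $0$, then every invariant vector in $\CC((1/x))^2$ is proportional to a rational vector.
\item If their difference at $0$ has degree $1/2$, then $\nabla$ is of Lommel type.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. For a given $n$, write $\bm P=(P_n,P_{n+1})^T$, and define $\bm Q$ and $\bm R$ in the same way.

\begin{theorem}\label{key}
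If $(P_n)_n$ is hypergeometric, there are an index $n$ and operators $\nabla=\theta-\A$ and $\cL$ with the following properties.
\begin{itemize}
\item[(i)] We have $\cL\bm P=0$. Either $\cL=\nabla$, or $\cL=\nabla^2+Z$ with $Z\in\CC(x)$ and $\nabla$ of Lommel type.
\item[(ii)] Every solution $(y_0,y_1)^T$ of $\cL$ satisfies $L_ny_0=L_{n+1}y_1=0$. Each of $y_0,y_1$ is obtained from the other by a fixed differential operator with rational coefficients.
\item[(iii)] The vector $\bm R$ is invariant for $\nabla$.
\end{itemize}
\end{theorem}

\begin{proof}
We divide the proof into five steps.

\medskip\noindent
\textit{First step. Letting $n$ tend to infinity.}
Consider the linear relations among the $2N+2$ polynomials $\theta^hP_n,\theta^hP_{n+1}$, $0\le h\le N$, whose coefficients are polynomials of degree at most $D$. Let $\rho(n,D)$ be the dimension of their span over $\CC(x)$. Put
$$
\rho_0=\max_D\liminf_n\rho(n,D),
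$$
and let the maximum be attained at $D_0$. Then $\rho(n,D_0)\ge\rho_0$ for all large $n$. For each $i$ we can also choose $n_i\ge i$ with $\rho(n_i,i)\le\rho_0$.

Fix a free ultrafilter on the indices $i$. Let $K$ and $\Omega$ be the corresponding ultrapowers of $\CC$ and $\CC(x)$. Then $\Omega$ is a differential field, and its subfield $K(x)$ consists of the classes of sequences of bounded degree. The field $K$ is algebraically closed, of characteristic zero, and has the cardinality of the continuum, so it is isomorphic to $\CC$. We fix an isomorphism in order to speak of local solutions and monodromy for equations over $K(x)$.

For $j\in\ZZ$, let $p_j\in\Omega$ be the class of $(P_{n_i+j})_i$. It is annihilated by a hypergeometric operator over $K$, namely the class of $(L_{n_i+j})_i$. Let $r_j\in K((1/x))$ be obtained by taking the class of each coefficient of $x^{n_i}R_{n_i+j}$, so that $\deg r_j=-j-1$. Both sequences are linearly independent over $K$, and both satisfy the class of the recurrence \eqref{rec}. With $\bm p_j=(p_j,p_{j+1})^T$ and $\bm r_j=(r_j,r_{j+1})^T$, this reads
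$$
\bm p_{j+1}=T_j\bm p_j,\qquad\bm r_{j+1}=T_j\bm r_j,\qquad T_j\in GL_2(K[x]).
$$
Since $P_n$ and $P_{n+1}$ are coprime, the $p_j$ span a space $W$ of dimension two over $K(x)$.

We call a family of rational vectors or matrices indexed by $j\in\ZZ$ \emph{bounded} if the degrees of its entries are bounded independently of $j$. We claim the following.
\begin{itemize}
\item[(A)] The space of $K(x)$-linear relations among the entries of $\theta^h\bm p_j$, $0\le h\le N$, has a bounded basis.
\item[(B)] There is no bounded family of nonzero rows $\bm c_j$ for which all the elements $\bm c_j\bm p_j$ lie on one line of $W$.
\item[(C)] The ratio $r_1/r_0$ does not belong to $K(x)$.
\end{itemize}
The dimension of the space in (A) does not depend on $j$. For $j=0$ it is at most $\rho_0$, by the choice of $n_i$. For every $j$ there are $\rho_0$ independent relations of degree at most $D_0$, and (A) follows.

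In (B) we may assume that the entries of $\bm c_j$ are coprime polynomials of degree at most $D$. Since $T_j\in GL_2(K[x])$, the elements $\bm c_j\bm p_j$ then differ by factors in $K^*$. By the recurrence, $\bm c_j\bm p_j$ lies in the $K$-span of $p_{j-D},\ldots,p_{j+D+1}$. For $j=0$ and $j=2D+2$ these spans meet only in $0$, which proves (B).

Finally, every element of $W$ has a nonzero polynomial multiplier that takes it into the $K$-span of the $p_j$. So the $K(x)$-linear map $p_j\mapsto r_j$ is injective on $W$, which is (C).

\medskip\noindent
\textit{Second step. The operator $\cL$.}
Let $l$ be the least order of a nontrivial relation $\sum_{h\le l}\bm c_h\theta^h\bm p_j=0$ with rows $\bm c_h$ over $K(x)$. It does not depend on $j$, and $1\le l\le N$. The elements $\bm c_l\bm p_j$ arising from these relations form the subspace
$$
\{v\in W:\ \theta^lv\in W+\theta W+\cdots+\theta^{l-1}W\},
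$$
which does not depend on $j$ either. By (A) and Cramer's rule, the relations of order at most $l$ have a bounded basis. So by (B) this subspace is not a line, and it must be $W$.

Hence $\bm p_j$ is annihilated by a unique monic $2\times2$ operator $\cL_j$ of order $l$, and its coefficients are bounded. By division, every row operator annihilating $\bm p_j$ is a left multiple of $\cL_j$. Write $-l\A_j$ for the coefficient of $\theta^{l-1}$. Then
$$
\cL_j=\nabla_j^l+\sum_{h=2}^lZ_{j,h}\nabla_j^{l-h},\qquad\nabla_j=\theta-\A_j,
$$
with unique bounded matrices $Z_{j,h}$ (this is Wilczynski's normal form). By uniqueness, conjugation by $T_j$ takes $\cL_j,\nabla_j,Z_{j,h}$ to $\cL_{j+1},\nabla_{j+1},Z_{j+1,h}$.

Let $\Z$ be the set of matrices $Z_0$ over $K(x)$ for which the family defined by $Z_{j+1}=T_jZ_jT_j^{-1}$ is bounded. It is a $K(x)$-algebra that contains every $Z_{0,h}$ and is stable under $Z\mapsto[\nabla_0,Z]$. By (B), it contains no matrix of rank one. Taking the first column is therefore injective on $\Z$, and $\Z$ is either $K(x)$ or a quadratic field extension of $K(x)$.

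The series $\det(\bm r_j,\nabla_j\bm r_j)$ and $\det(\bm r_j,Z_j\bm r_j)$ do not depend on $j$, up to factors in $K^*$. Their degrees are at most $D-2j$ for a fixed $D$. Letting $j\to\infty$, we get
\begin{equation}\label{inv}
\det(\bm r_0,\nabla_0\bm r_0)=0,\qquad\det(\bm r_0,Z\bm r_0)=0\quad(Z\in\Z).
\end{equation}

\medskip\noindent
\textit{Third step. One component determines the other.}
We claim that, for all large $j$, the derivatives of $p_j$ span the differential module $\sum_h\theta^hW$.

Let $\mathbb F$ be a Picard--Vessiot extension of $K((1/x))$ for $\cL_0$. Extend the valuation $-\deg$ to $\mathbb F$ in any way. A solution $(y_0,y_1)^T\in\mathbb F^2$ of $\cL_0$ extends by the recurrence to a sequence $(y_j)_j$. The maps $p_j\mapsto y_j$ are exactly the differential homomorphisms from our module to $\mathbb F$.

If the claim fails for some $j\ge1$, there is thus a nonzero solution with $y_j=0$. Running the recurrence backwards gives $\deg y_0=\deg y_{j-1}+j-1$. Also, $y_0r_1-y_1r_0$ is a nonzero constant times $y_{j-1}r_j$. Hence
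$$
\deg y_0-\deg(y_0r_1-y_1r_0)=2j.
$$
Both elements on the left vary in finite-dimensional $K$-spaces. On such a space $\deg$ takes finitely many values, because elements of distinct degrees are independent. So the claim fails for only finitely many $j\ge1$.

After shifting the index $j$, we may assume that the claim holds for $p_0$ and $p_1$. From now on we drop the subscript $0$ from $\cL_0,\nabla_0,\A_0$. Property (ii) then holds over $K$. In particular, the singularities of $\cL$ in $K^*$ are regular, and $\chi(\cL)\le1$.

\medskip\noindent
\textit{Fourth step. If $l\ge2$, then $l=2$, $\Z=K(x)$ and $\nabla$ is of Lommel type.}
Suppose first that $\Z$ is quadratic. It is generated by a matrix $Z$ such that $Z^2=\Delta$ is a nonconstant squarefree polynomial. By \eqref{inv}, $\Delta$ is a square in $K((1/x))$. So it has even degree, and hence a root $\xi\ne0$.

Since $[\nabla,Z]$ commutes with $Z$, we have $2Z[\nabla,Z]=\theta\Delta$. Thus $Z/\sqrt\Delta$ commutes with $\nabla$, and so with $\cL$. It acts invertibly on the $2l$-dimensional solution space and anticommutes with $M_\xi$. Then $M_\xi$ is conjugate to $-M_\xi$, so that $\rank(M_\xi-I)\ge l\ge2$. This contradicts $\chi(\cL)\le1$.

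All the $Z_{0,h}$ are therefore scalar. The solution space of $\cL$ is then the tensor product of those of $\nabla$ and of $\theta^l+\sum_hZ_{0,h}\theta^{l-h}$. Monodromies are tensor products $M'\otimes M''$, and exponential parts are sums $\varphi_a+\omega_b$, with $a\le2$ and $b\le l$.

At $\xi\in K^*$ all these sums vanish, so $\varphi_1=\varphi_2$. If the $2\times2$ matrix $M'$ were not scalar, it would have a cyclic vector. The fixed space of $M'\otimes M''$ would then have dimension at most $l$, which again contradicts $\chi(\cL)\le1$.

At $0$ or $\infty$, suppose that $\varphi_1-\varphi_2$ has degree $s>0$, so that $s\in\frac12\ZZ$. For each $b$, one of $\varphi_1+\omega_b$ and $\varphi_2+\omega_b$ has degree at least $s$. Hence $ls\le\irr\le1$, which forces $l=2$ and $s=1/2$. By \eqref{inv}, this cannot happen at $\infty$. It must happen at $0$, since otherwise Lemma \ref{two}(1) and \eqref{inv} would contradict (C). So $\nabla$ is of Lommel type by Lemma \ref{two}(2). Moreover $\irr_0(\cL)=1$, so $\cL$ has trivial monodromy at every $\xi\in K^*$.

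\medskip\noindent
\textit{Fifth step. Return to a finite $n$.}
Properties (i) and (ii) over $K$ are expressed by finitely many identities. They therefore hold for $n=n_i$ and almost all $i$, with matrices $\A$ whose degree is bounded independently of $i$. It remains to prove (iii).

We first show that $C=\det(\bm P,\nabla\bm P)$ has bounded degree. If $l=1$, then $C=0$. Let $l=2$. The classes of the Taylor coefficients of $\bm P$ form a vector in $K[[x]]^2$, which is nonzero because $\bm P(0)\ne0$. This vector is not invariant, because $s=1/2$. So for almost all $i$, $C$ is a nonzero rational function whose order at $0$ is fixed.

From $\nabla^2\bm P=-Z\bm P$ we get $\theta C=(\operatorname{tr}\A)C$. Hence $C$ has a bounded number of distinct zeros and poles, and their orders are the residues of $\operatorname{tr}\A/x$. Over $K$, the Wronskian of $\cL$ satisfies $\theta y=2(\operatorname{tr}\A)y$ and is single-valued around each $\xi\ne0$. So twice the residue at $\xi$ lies in $\ZZ\subset K$. This means that the corresponding order is the same for almost all $i$, and $C$ has bounded degree.

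Let $d$ be a common denominator of $\A$ of bounded degree, and write $\{\bm y,\bm z\}=d\det(\bm y,\nabla\bm z)$. Consider the polynomials
$$
h_0=\{\bm P,\bm P\}=dC,\qquad h_1=\{\bm P,\bm Q\}+\{\bm Q,\bm P\},\qquad h_2=\{\bm Q,\bm Q\}.
$$
Since $\bm R=S\bm P-\bm Q=O(x^{-n-1})$, there is $D$ independent of $i$ such that
\begin{align*}
2h_0S-h_1&=\{\bm P,\bm R\}+\{\bm R,\bm P\}=O(x^D),\\
\det(\bm P,\bm Q)\,d\,\theta S+h_0S^2-h_1S+h_2&=\{\bm R,\bm R\}=O(x^{D-2n}).
\end{align*}
The first line bounds $\deg h_1$, and then the second bounds $\deg h_2$. So $\{\bm R,\bm R\}$ lies in a finite-dimensional subspace of $\CC((1/x))$ that does not depend on $i$. The degrees of the nonzero elements of this subspace are bounded below. Hence $\{\bm R,\bm R\}=0$ when $n_i$ is large.
\end{proof}

\section{End of the proof of Theorem \ref{th1}}\label{s4}

We prove that (1) implies (2). Take $n,\nabla,\cL$ from Theorem \ref{key}. The matrix $T=(\bm P,\bm Q)$ belongs to $GL_2(\CC[x])$, and
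\begin{equation}\label{base}
T^{-1}\bm P=(1,0)^T,\qquad T^{-1}\bm R=(S,-1)^T.
\end{equation}

By (ii), $\chi(\cL)\le1$. In fact $\chi(\cL)=1$. If $\cL=\nabla$, this follows from (iii) and Lemma \ref{two}(1), since $S\notin\CC(x)$. Otherwise $\cL$ is irregular at $0$, because the exponential parts of $\nabla$ differ there. So there are two possibilities.
\begin{itemize}
\item The operator $\cL$ is irregular at $0$ or $\infty$. By (ii), so are $L_n$ and $L_{n+1}$, and they have no singular point in $\CC^*$. We put $\Sigma=\{0\}$.
\item The operator $\cL$ has only regular singularities and has nontrivial monodromy at one point of $\CC^*$, which we move to $1$ by a dilation. By (ii), this is the singular point in $\CC^*$ of both $L_n$ and $L_{n+1}$. We put $\Sigma=\{0,1\}$.
\end{itemize}
In either case,
\begin{equation}\label{hol}
\text{every solution of $\cL$ is holomorphic at each point of $\CC\setminus\Sigma$.}
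\end{equation}

\medskip\noindent
\textit{Case 1. Assume $\cL=\nabla$.}
Since $\bm P$ is a solution, the system $T^{-1}\nabla T$ has the form $y_0'=f_0y_1$, $y_1'=f_1y_1$, with $f_0,f_1$ rational. By \eqref{base}, property (iii) becomes
$$
S'+f_1S+f_0=0.
$$
Take a solution with $y_1\ne0$. The exponential parts of the system are $0$ and that of $y_1$. By \eqref{hol} and $\chi(\cL)=1$, after a dilation we have $y_1=q/w$, where $q$ is a polynomial and $w$ is one of the three weights in the Introduction. Therefore
$$
(qS)'-\frac{w'}{w}\,qS=-qf_0.
$$
Since $y_0'=qf_0/w$, \eqref{hol} shows that all the finite poles of $qf_0$ lie in $\Sigma$.

Let $\sigma=x$, $x(1-x)$ or $x^2$ in the Laguerre, Jacobi or Bessel case, respectively. Multiply both $q$ and $w$ by a high power of $\sigma$. Then $qf_0$ is a polynomial and the parameters have positive real part. Now $qS$ differs from the Stieltjes series of $qu$ by a polynomial. Multiplying the last equation by $\sigma$ and taking the coefficient of $x^{-k-1}$, we find that the moments $\mu_k$ of $qu$ satisfy
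$$
\mu_{k+1}=(k+\alpha+1)\mu_k,\qquad
\mu_{k+1}=\frac{k+\alpha+1}{k+\alpha+\beta+2}\,\mu_k,\qquad
\mu_{k+1}=\frac{\mu_k}{k+\alpha+2},
$$
respectively. As $u$ is quasi-definite, $qu\ne0$. Rescaling $q$ gives (I).

\medskip\noindent
\textit{Case 2. Assume $\cL=\nabla^2+Z$.}
Here $\Sigma=\{0\}$. After a dilation, $c=1$ in \eqref{beq}. Changing $\eta$, we may assume that the entries of $G$ in \eqref{fund} are polynomials with no common zero.

Since $\Phi^{-1}\cL\Phi=\theta^2+Z$, the entries of $\Phi^{-1}\bm P$ are annihilated by $\theta^2+Z$. Their products with the columns of $\Phi$ are thus solutions of $\cL$. By \eqref{hol}, the Kronecker product
$$
\Phi\otimes\Phi^{-1}\bm P=G\Y\otimes\Y^{-1}G^{-1}\bm P
$$
is holomorphic at each point of $\CC^*$. So are $\Y$ and $\Y^{-1}$, and hence so is $G\otimes G^{-1}\bm P$. As $G$ never vanishes, $G^{-1}\bm P=(e_1,e_2)^T$ has its entries in $\CC[x^{\pm1}]$. By \eqref{base}, the polynomial matrix $T^{-1}G$ sends this vector to $(1,0)^T$. It therefore has the form
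$$
T^{-1}G=\begin{pmatrix}a&b\\-qe_2&qe_1\end{pmatrix},\qquad ae_1+be_2=1,\quad q=\det(T^{-1}G).
$$

By (iii), $G^{-1}\bm R$ is invariant for the system satisfied by $\Y$. So it is proportional to $(y,\theta y)^T$, where $y$ is a Frobenius solution of \eqref{beq} at $\infty$ without logarithms. Up to a constant, $y=F_\nu$ or $y=x^\nu F_{-\nu}$. (For $\nu\in\ZZ$ these two are proportional, and the other solutions contain a logarithm.) Since $\theta F_\nu=F_{\nu+1}/x$, the vector $(y,\theta y)$ is proportional to a basis $(z_1,z_2)$ of $\B_\nu$ or of $\B_{-\nu}$. Now \eqref{base} gives
$$
qS=\frac{az_1+bz_2}{e_2z_1-e_1z_2}.
$$
The numerator and denominator again form a basis, because $ae_1+be_2=1$. This is (II). \qed

\section{Rational families}\label{s5}

In this section, statements about sequences refer to large $n$. A \emph{term} is a nonzero sequence $\psi(n)$ such that $\psi(n+1)/\psi(n)$ is a rational function of $n$. We put $\Sigma=\{0,1\}$ in the Jacobi case and $\Sigma=\{0\}$ otherwise. By the \emph{half-integer case} we mean the Jacobi case with $\alpha,\beta\in\frac12+\ZZ$. The following lemma is proved in the Appendix.

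\begin{lemma}\label{noterm}
Suppose that the three-term recurrence of the Laguerre, Jacobi or Bessel polynomials, or the recurrence \eqref{lrec}, is satisfied by a term at a point $x=x_0\notin\Sigma$. Then we are in the half-integer case.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th2}]
Each of (a), (b) and (c) implies (I) or (II). By Theorem \ref{th1}, so does rationality. We may therefore assume (I) or (II). With the coefficients given by Lemma \ref{cas} or Lemma \ref{lcas}, define
$$
\Q\psi(n)=\sum_j\gamma_{n,j}\psi(n+j).
$$
By Lemma \ref{term}, $(P_n)_n$ is rational if and only if $\Q$ has rational coefficients for a suitable normalization of $P_n$. We then say that $\Q$ is rational. A rational $\Q$ maps each term to a rational multiple of itself. So if it annihilates a sum of two terms whose quotient is not rational, it annihilates both. Also, consecutive $P_n$ have no common zero, so
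\begin{equation}\label{nz}
\text{$\Q$ does not annihilate the sequence $H_n(x_0)$,}
\end{equation}
for any $x_0\in\CC$ in case (I) and any $x_0\ne0$ in case (II).

In case (I) we use in \eqref{det} the basis of polynomials $q/(x-x_0)^i$, where $x_0$ is a zero of $q$ and $i$ runs from $1$ to its multiplicity. Each $\psi_g$ in \eqref{det} is nonzero and is annihilated by $\Q$. If all of them are terms, then $\Q$ is rational.

\medskip\noindent
\textit{First step. Zeros of $q$ outside $\Sigma$.}
Let $\Q$ be rational, and let $q(x_0)=0$ with $x_0\notin\Sigma$. In case (I), put $\psi=\psi_{q/(x-x_0)}$. In case (II), put $\psi(n)=\langle\phi_n,g\rangle(x_0)$. This is a nonzero solution of the recurrence of $H_n$ at $x_0$. It is annihilated by $\Q$; in case (II), pair \eqref{lcomb} with $g$.

On the solutions of that recurrence, $\Q$ acts as $y\mapsto c_0(n)y(n)+c_1(n)y(n-1)$ with $c_0,c_1$ rational. By \eqref{nz}, they are not both zero. Hence $\psi$ is a term, and by Lemma \ref{noterm} we are in the half-integer case.

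\medskip\noindent
\textit{Second step. The Lommel case.}
If $\Q$ is rational, the first step shows that $q$ is a monomial, which gives (c).

Conversely, let $q=1$ and consider $z=x^{-s}\sum_{|j|\le m}\gamma_j\phi_{n+j}$. Put $P=\langle z,e\rangle$ and $Q=\langle z,g\rangle$, so that $PS-Q=z/e$. Then $(\gamma_j)_j$ is a multiple of $(\gamma_{n,j})_j$ if and only if $P$ and $Q$ are polynomials, $\deg P\le n$, and $z/e=O(x^{-n-1})$. The last two conditions say that $\gamma_j=0$ outside an interval independent of $n$. The first is a finite linear system whose coefficients are polynomials in $n$, by \eqref{lom}. So $\Q$ is rational.

\medskip\noindent
\textit{Third step. Zeros of $q$ in $\Sigma$.}
Assume (I), so that $qu=u_\alpha$. Let $m_0$ be the order of $q$ at $0$, and write $v_i=(q/x^i)u$ for $0\le i\le m_0$. If $u_{\alpha-i}$ is defined, then $v_i-u_{\alpha-i}$ is a combination of derivatives of $\delta_0$. Each $H_n^{(j)}(0)$ is a polynomial in $n$, so
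$$
\psi_{q/x^i}(n)=\omega_i(n)+\text{a polynomial in $n$},\qquad\omega_i(n)=u_{\alpha-i}(H_n).
$$
By the Chu--Vandermonde and Pfaff--Saalsch\"utz sums, $\omega_i(n)$ equals
\begin{equation}\label{om}
\frac{\Gamma(\alpha-i+1)(i)_n}{(\alpha+1)_n},\qquad
\frac{\Gamma(\alpha-i+1)(i)_n\Gamma(n+\beta+1)}{(\alpha+1)_n\Gamma(n+\alpha+\beta-i+2)},\qquad
\frac{(-1)^n(i)_n}{\Gamma(n+\alpha-i+2)}
\end{equation}
in the Laguerre, Jacobi and Bessel cases, respectively. These formulas also hold for complex $i$. For integers $i\ge1$ they define terms. Such a term is a rational function of $n$ exactly in the Laguerre and Jacobi cases with $\alpha\in\ZZ$, and in the half-integer case. There are two obstructions to the rationality of $\Q$.

First, suppose that these terms are not rational and that $v_i\ne u_{\alpha-i}$ for some $i$. For the least such $i$ we have $v_i=u_{\alpha-i}+M\delta_0$ with $M\ne0$. A rational $\Q$ would annihilate $\omega_i+M$, and hence also $1=H_n(0)$. This contradicts \eqref{nz}.

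Second, suppose that $\alpha\in\ZZ$ and $m_0>\alpha$ in the Laguerre or Jacobi case. Up to derivatives of $\delta_0$, the functional $v_{\alpha+1}$ is the constant term of the Laurent expansion of $u_{\epsilon-1}$ at $\epsilon=0$. By \eqref{om}, $v_{\alpha+1}(H_n)$ is a polynomial minus $\lambda(n)$, where
$$
\lambda(n)=\Psi(n+\alpha+1)\quad\text{or}\quad\lambda(n)=\Psi(n+\alpha+1)+\Psi(n+\beta+1),\qquad\Psi=\Gamma'/\Gamma.
$$
The differences of $\lambda$ are rational, but $\lambda$ itself is not, since it grows logarithmically. For a rational $\Q$, the product $\lambda\cdot\Q1$ would be rational. Then $\Q1=0$, which again contradicts \eqref{nz}.

If neither obstruction occurs, every $\psi_{q/x^i}$ with $1\le i\le m_0$ is a term. The same discussion applies at $1$ in the Jacobi case, because $x\mapsto1-x$ exchanges $\alpha$ and $\beta$ and multiplies $H_n$ by a term. Together with the first step, this shows that outside the half-integer case $\Q$ is rational if and only if $u$ has the form (a).

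\medskip\noindent
\textit{Fourth step. The half-integer case.}
By the third step, the zeros of $q$ in $\Sigma$ contribute only terms to \eqref{det}. Write now $w=x^\alpha(x-1)^\beta$. The Stieltjes series of $u_\alpha$ differs by a polynomial from a nonzero multiple of $w$. After rescaling $q$, condition (I) thus says that $qS=p+w$ for a polynomial $p$.

Put $x=(1+z)^2/(4z)$, with $z=O(1/x)$ at infinity. Then
$$
wH_n=\Theta_n(z)-\Theta_n(1/z),\qquad\Theta_n(z)\in(-z)^n\CC(n)[z^{\pm1}].
$$
For $\alpha=\beta=1/2$ this is the usual formula for the Chebyshev polynomials. The general case follows from the contiguous relations that raise $\alpha$ or $\beta$ by one.

We have $(p+w)H_n=\Pi_n+2\Theta_n(z)$, where $\Pi_n=pH_n-\Theta_n(z)-\Theta_n(1/z)$ is a polynomial in $x$. Now $\psi_g(n)$ is the coefficient of $1/x$ in $gH_nS$, and $\Theta_n(z)$ does not contribute to it for large $n$. Let $x_0\notin\Sigma$ be a zero of $q$ of multiplicity $\mu$, and fix local branches of $z$ and $w$ there. For $g=q/(x-x_0)^i$ we get
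$$
\psi_g(n)=\Res_{x_0}\frac{\Pi_n}{(x-x_0)^i}
=\Res_{x_0}\frac{(p-w)\Theta_n(z)}{w\,(x-x_0)^i}-\Res_{x_0}\frac{(p+w)\Theta_n(1/z)}{w\,(x-x_0)^i}.
$$
The last two residues are rational multiples of $(-z_0)^n$ and $(-z_0)^{-n}$, where $z_0=z(x_0)\ne\pm1$.

If one of $p\pm w$ vanishes to order at least $\mu$ at $x_0$, then all these $\psi_g$ are terms. Suppose that neither does. Then suitable choices of $i$ make the first residue a nonzero multiple of $\Theta_n(z_0)$, or the second a nonzero multiple of $\Theta_n(1/z_0)$. A rational $\Q$ would annihilate both sequences, and hence $H_n(x_0)$, contradicting \eqref{nz}.

Since $p+w$ and $p-w$ cannot both vanish at $x_0$, we conclude that $\Q$ is rational if and only if $(p^2-w^2)/q$ has no poles in $\CC\setminus\Sigma$. This is (b).
\end{proof}

\subsection{Examples}\

\noindent
1. Koornwinder's measures $x^\alpha(1-x)^\beta dx+M_0\delta_0+N_0\delta_1$ satisfy (I) with $q=x(1-x)$. If $M_0,N_0>0$, the proof above shows that their polynomials are rational exactly when $\alpha$ and $\beta$ are both integers or both lie in $\frac12+\ZZ$. More generally, (I) holds for a Jacobi or Laguerre weight divided by a polynomial that is positive on its support, with arbitrary masses added at the real zeros of that polynomial.

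\medskip\noindent
2. Let $\nu>-1$, and let $x_i=4/j_{\nu,i}^2$, where $j_{\nu,i}$ are the positive zeros of $J_\nu$. For $M\ge0$, the positive measure $\sum_ix_i\delta_{x_i}+M\delta_0$ has
$$
S=\frac{F_{\nu+1}+MF_\nu}{xF_\nu}.
$$
It belongs to class (c) for every $\nu$, so that, unlike in (a), no integrality condition is needed. Its polynomials are the $E_n^\nu$ when $M=0$. Changing finitely many recurrence coefficients acts on $S$ by an element of $GL_2(\CC[x])$, and so it also gives functionals of class (c).

\medskip\noindent
3. If $u$ is symmetric, then $P_{2n}(x)=p_n(x^2)$ and $P_{2n+1}(x)=x\tilde p_n(x^2)$, where $(p_n)_n$ and $(\tilde p_n)_n$ are orthogonal for functionals $v$ and $xv$. Multiplication by $x$ preserves (I) and (II). Hence both sequences are hypergeometric if and only if $v$ satisfies condition (2) of Theorem \ref{th1}. This classifies the symmetric families with argument $x^2$, such as those of Hermite and Gegenbauer.

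\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

\subsection*{Proof of Lemma \ref{two}}
We divide the solutions by a suitable function $\eta$ with rational logarithmic derivative, which does not change the invariant vectors. We may then assume that the solutions are meromorphic at each point of $\CC^*$, that $\infty$ is a regular singularity, and that the exponential parts at $0$ are $\pm c/\sqrt x$.

If $c=0$, choose a constant matrix $C$ such that $\Phi x^{-C}$ is single-valued, where $\Phi$ is a fundamental matrix. This product has moderate growth, so it is rational. Hence we may assume that $\A$ is a constant Jordan matrix. The ratio $z$ of the entries of an invariant vector is then $\infty$, or it satisfies $\theta z=az$ or $\theta z=1$. A Laurent series solving the first equation is a multiple of a power of $x$, and none solves the second. This proves (1).

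Part (2) is a special case of Katz's characterization of hypergeometric equations \cite[\S3.7]{Ka}, and we give a direct proof. If $c\ne0$, there is a formal solution $x^ae^{c/\sqrt x}\bm f$, with $\bm f\in\CC((\sqrt x))^2$, which is independent of its conjugate. Let $\Lambda_i$ be the space of rational rows $\bm e$ such that
\begin{itemize}
\item $\bm e\bm f\in x^{-i/2}\CC[[\sqrt x]]$, and
\item for every solution $\bm y$, the function $\bm e\bm y$ is holomorphic at each point of $\CC^*$ and is $O(|x|^\epsilon)$ in sectors at $\infty$ for all $\epsilon>0$.
\end{itemize}
The second condition bounds the poles of $\bm e$ away from $0$. It follows that $\Lambda_i=0$ for $i\ll0$, while $\Lambda_i\ne0$ for $i\gg0$. Also $\dim\Lambda_{i+1}/\Lambda_i\le1$.

Take the least $i$ with $\Lambda_i\ne0$, a nonzero $\bm e\in\Lambda_i$, and put $y=\bm e\bm y$. The rows representing $y$, $\theta y$, $\theta^2y$ and $y/x$ lie in $\Lambda_{i+2}$, whose dimension is at most $3$. So there is a nontrivial relation $xB(\theta)y+c'y=0$ with $\deg B\le2$. The exponential parts $\pm c/\sqrt x$ force $\deg B=2$ and $c'\ne0$. They also show that $\bm y\mapsto(y,\theta y)^T$ is invertible. Multiplying $y$ by a power of $x$ gives \eqref{beq}. \qed

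\subsection*{Proof of Lemma \ref{noterm}}
Passing to the monic form \eqref{rec} multiplies the solutions by a term. The ratio $\lambda(n)=\psi(n+1)/\psi(n)$ of the given solution is then a rational solution of
\begin{equation}\label{ric}
\lambda(n-1)\big(\lambda(n)+b_n-x_0\big)+a_n=0.
\end{equation}
In the Laguerre case, $b_n=2n+\alpha+1$ and $a_n=n(n+\alpha)$. The leading terms of \eqref{ric} force $\lambda=-n+O(1)$, and the coefficient of $n$ then gives $x_0=0$, which is excluded.

In the other cases, $(b_n,a_n)$ tends to $(1/2,1/16)$ for Jacobi, and to $(0,0)$ for Bessel and Lommel. Since $x_0\notin\Sigma$, the limiting quadratic equation has simple roots. Hence \eqref{ric} has exactly two solutions in $\CC((1/n))$.

Each of these three families satisfies a second order differential equation. Its Liouville form is $y_{tt}=(\kappa^2+V)y$, with the following data.
$$
\begin{array}{llll}
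\text{Jacobi:}&x=\cosh^2(t/2),&\kappa=n+\frac{\alpha+\beta+1}2,&V=\frac{\beta^2-1/4}{4\sinh^2(t/2)}-\frac{\alpha^2-1/4}{4\cosh^2(t/2)},\\[4pt]
\text{Bessel:}&x=e^{-t},&\kappa=n+\frac{\alpha+1}2,&V=\frac14e^{2t}-\frac\alpha2e^t,\\[4pt]
\text{Lommel:}&x=e^{-t},&\kappa=n+\frac{\nu+1}2,&V=-e^t.
\end{array}
$$
The last row is Bessel's equation for $\phi_n$. Let $t_0$ correspond to $x_0$. The classical differentiation formulas give an operator $\mathsf a(n,t)+\mathsf b(n,t)\partial_t$, rational in $n$ and with $\mathsf b(n,t_0)\ne0$, that takes solutions for $\kappa$ to solutions for $\kappa+1$. Its iterates satisfy \eqref{rec}.

There are unique formal solutions $y^\pm=e^{\pm\kappa(t-t_0)}Y^\pm$, where $Y^\pm=1+O(1/\kappa)$ is a power series in $1/\kappa$ with coefficients holomorphic at $t_0$, and $Y^\pm(t_0)=1$. By uniqueness, the operator takes $y^\pm(\kappa)$ to $\lambda_\pm(n)y^\pm(\kappa+1)$, where
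$$
\lambda_\pm=\mathsf a(n,t_0)+\mathsf b(n,t_0)\,y_t^\pm(t_0).
$$
These are two distinct solutions of \eqref{ric}, so one of them is $\lambda$. For that sign, $Y_t(t_0)$ is a rational function of $\kappa$. Let $D(\kappa)$ be its monic denominator, of degree $d$, and write
$$
D(\kappa)Y=\sum_{i\ge0}Y_i(t)\kappa^{d-i}.
$$
The equation $Y_{tt}\pm2\kappa Y_t=VY$ shows that all the $t$-derivatives of $D(\kappa)Y$ at $t_0$ are polynomials in $\kappa$. Hence $Y_{d+1}$ vanishes identically. The same equation gives
$$
Y_0=1,\qquad\pm2Y_{i+1}'=VY_i-Y_i''.
$$

In the Bessel and Lommel cases, $V\sim ce^{ht}$ as $t\to+\infty$, with $c\ne0$ and $h>0$. By induction, $Y_i$ is a polynomial in $t$ and $e^t$ whose leading term is a nonzero multiple of $e^{iht}$. This contradicts $Y_{d+1}=0$.

In the Jacobi case, $V\sim(\beta^2-1/4)t^{-2}$ at $t=0$. By induction, $Y_i$ has an expansion in powers of $t$ and $\log t$ that starts with $c_it^{-i}$, where
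$$
\mp2(i+1)c_{i+1}=\big(\beta^2-(i+\tfrac12)^2\big)c_i.
$$
So $Y_{d+1}=0$ forces $\beta\in\frac12+\ZZ$. The same argument at $t=\pi\sqrt{-1}$ gives $\alpha\in\frac12+\ZZ$. \qed

\end{document}
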